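\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\RP}{{\mathbb R}{\mathbb P}}
\newcommand{\QED}{\hfill$\square$\medskip}

\begin{document}

\title{Maximally inflected curves from Rolle's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kharlamov and Sottile bounded the number of real nodes of a real rational
plane curve having only real inflection points, and proved that both extreme
values occur in every degree. We give a short proof of this result.
In place of deformation theory and patchworking, we write down the extremal
curves and check their properties by calculus and the genus formula.
The curves with the most real nodes are built from a single function $P$:
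their Wronskian is essentially $P^2P'''$, and their nodes are the $2$-cycles
of $t\mapsto t-2P/P'$. We end with examples of degrees three and four.
\end{abstract}

\maketitle

\section*{Introduction}

In 1876, Klein~\cite{Klein} found a relation between the real flexes of a
real plane curve and its isolated real double points, or solitary points.
V.~Kharlamov and F.~Sottile~\cite{KS} applied it to the real rational curves
whose ramification is entirely real, which they named
{\it maximally inflected}.
They showed that such a curve of degree $d$, ramified only in flexes and
$\kappa$ cusps, has at least $d-2-\kappa$ solitary points, and hence at most
$\binom{d-2}{2}$ real nodes.
Their main theorem~\cite[Theorem~4.1]{KS} says that this is sharp.
The value $\binom{d-2}{2}$ is attained for every $\kappa\leq d-2$, and at the
other extreme there is a curve with $3(d-2)$ real flexes whose double points
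are all solitary.

They obtain the first extreme by deforming the tacnodes in the union of a
conic and $d-2$ of its tangents, which rests on the transversality of
equisingularity strata. For the second they glue curves made from Chebyshev
polynomials, using E.~Shustin's patchworking theorem for singular curves.
The later account~\cite{So} describes the same two constructions.
The theorem of E.~Mukhin, V.~Tarasov, and A.~Varchenko~\cite{MTV} has since
supplied maximally inflected curves with any prescribed ramification, but it
does not count their real nodes.

We reach both extremes by formulas. For the first, take
$P=e^{\lambda t}p(t)$, where $\lambda$ is large and the roots of the
polynomial $p$ are $1,2,\dotsc,d-2$, with $\kappa$ of them simple and the
others double. The curve is
\[
   t\ \longmapsto\ [\,P',\ tP'-P,\ t^2P'-2tP\,]\,.
\]
These three functions have Wronskian $2P^2P'''$, so the ramification is real
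by Rolle's theorem. The double points are the $2$-cycles of the rational
function $t-2P/P'$, and the real ones come from the intermediate value theorem.
For the second extreme, we split the multiple roots in
$[(t+1)^d,\,t^d,\,(t-1)^d]$.
In each case we find so many double points that the genus formula forces them
to be ordinary nodes.

We have not found the first parameterization in the literature, although its
geometry is that of~\cite{KS}: as $\lambda\to\infty$ it degenerates to a conic
and $d-2$ tangents. The second family is known. It consists of rational
Harnack curves in the form given by R.~Kenyon and
A.~Okounkov~\cite[Section~4.1]{KO}, who control the nodes through the amoeba
theory of G.~Mikhalkin and H.~Rullg{\aa}rd~\cite{MR}.
They also note the solitary points of the unperturbed curve. We stay close to
that curve, so that the implicit function theorem suffices.
Looking for $d-2$ flexes on each of three arcs is an idea from~\cite{KS}.
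Explicit parameterizations were used earlier to construct nodal curves by
D.~Pecker~\cite{Pe}; see also the survey~\cite{GS}.
For completeness we also prove the bounds. There we specialize O.~Viro's
proof~\cite{Viro} of Klein's formula, and claim no new idea.

Section~1 fixes terminology and records what we need from the genus formula.
Section~2 proves the bounds. Section~3 contains the two constructions, whose
proofs do not use Section~2. Section~4 gives examples.

\section{Singularities of parameterized plane curves}

\subsection{Notation}
By a {\it curve of degree $d\geq 3$} we mean a map
$\varphi\colon\PP^1\to\PP^2$ given by three linearly independent real
polynomials with no common root, the largest of whose degrees is $d$.
At a point $s\in\PP^1$, the pullbacks of nonzero linear forms vanish to exactly
three orders $0<\alpha_1(s)<\alpha_2(s)$.
The order $\alpha_2(s)$ is attained by a single line, the tangent $T_s$.
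The Wronskian $W=\det(\varphi,\varphi',\varphi'')$, regarded as a form of
degree $3(d-2)$, vanishes at $s$ to order $\alpha_1(s)+\alpha_2(s)-3$. Thus
\begin{equation}\label{E:ram}
   \sum_{s\in\PP^1}\bigl(\alpha_1(s)+\alpha_2(s)-3\bigr)\ =\ 3(d-2)\,.
\end{equation}
The roots of $W$ are the {\it ramification points}, and $\varphi$ is
{\it maximally inflected} if they are all real.
We have a {\it flex} when $(\alpha_1,\alpha_2)=(1,3)$ and a {\it cusp} when
$(\alpha_1,\alpha_2)=(2,3)$. So a flex is a simple root of $W$, and a cusp is a
double root at which $\alpha_1>1$.

A {\it double pair} is a set $\{s,t\}$ with $s\neq t$ and
$\varphi(s)=\varphi(t)$.
Following~\cite{KS}, a {\it solitary point} is a double pair of the form
$\{s,\overline{s}\}$, and a {\it solitary bitangent} is a pair
$\{s,\overline{s}\}$ of non-real points with $T_s=T_{\overline{s}}$.
An ordinary double point of the image is a {\it real node} if both its branches
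are real, and a {\it complex node} if it lies outside $\RP^2$.

\subsection{The genus formula}
If $\varphi$ is birational onto its image, the classical genus formula
(see~\cite{Wall}) reads
\begin{equation}\label{E:genus}
   \sum_{s\in\PP^1}e(s)\ +\ \sum_{\text{double pairs }\{s,t\}}I(s,t)
   \ =\ \binom{d-1}{2}\,.
\end{equation}
Here $e(s)\geq 0$ is the delta invariant of the branch at $s$, which is $1$ for
a cusp, and $I(s,t)\geq 1$ is the intersection number of the two branches,
which is $1$ exactly when they are smooth and transverse.

\begin{lem}\label{L:count}
 Let $\varphi$ be a curve of degree $d$ ramified only in flexes and $\kappa$
 cusps. Suppose that it has $\binom{d-1}{2}-\kappa$ pairwise disjoint double
 pairs. Then $\varphi$ is birational onto its image, whose singularities are the
 $\kappa$ cusps and one ordinary double point for each of these pairs.
\end{lem}

\noindent{\bf Proof. }
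If $\varphi$ were not birational, it would factor through a map
$\PP^1\to\PP^1$ of degree at least $2$, and at a critical point of that map we
would have $\alpha_2\geq 4$. So~\eqref{E:genus} applies.
The cusps and the given pairs already contribute at least $\binom{d-1}{2}$ to
it. Hence $I=1$ for each given pair and there are no other double pairs.
As the pairs are disjoint, no point lies on three branches.
\QED

\section{Bounds for maximally inflected plane curves}

In this section $\varphi$ is a maximally inflected curve of degree $d$ with
arbitrary ramification. As is implicit in~\cite{KS}, we take it to be
birational onto its image. The dual parameterization $s\mapsto T_s$ is then
birational too, so the numbers $\delta$ of solitary points and $\tau$ of
solitary bitangents are finite.

Let $\chi$ be the additive Euler characteristic of semialgebraic sets, which is
$(-1)^k$ on an open $k$-cell. Setting $\int\mathbf{1}_A\,d\chi=\chi(A)$ defines
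an integral on finite integer combinations of indicator functions of
semialgebraic sets. It obeys Fubini's theorem~\cite{Viro}: for such a function
on a product, the two iterated integrals are equal.

\begin{thm}[{\cite[Theorem~3.1]{KS}}]\label{T:bounds}
 We have $\ \delta=\tau+d-2-\sum_s(\alpha_1(s)-1)$.
\end{thm}

\noindent{\bf Proof. }
Write $[\,\cdot\,]$ for $1$ or $0$ according as a statement is true or false.
The pullback of a real line $L$ vanishes at $s\in\PP^1$ to order
\[
  F(s,L)\ =\ \alpha_1(s)\,[\varphi(s)\in L]\ +\
             \bigl(\alpha_2(s)-\alpha_1(s)\bigr)\,[L=T_s]\,.
\]
Integrating first over $s$ and then over $L$ gives $d\cdot\chi(\RP^2)=d$.

Now integrate first over $L$. The real lines through a real point form a
circle, which has $\chi=0$, while a non-real point lies on just one real line.
So we get $\alpha_2(s)-\alpha_1(s)$ for real $s$.
For non-real $s$, where $(\alpha_1,\alpha_2)=(1,2)$, we get
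$1-[\varphi(s)\text{ is real}]+[T_s\text{ is real}]$.
Since $\RP^1$ has $\chi=0$ and its complement has $\chi=2$, we conclude that
\[
  d\ =\ \sum_s\bigl(\alpha_2(s)-\alpha_1(s)-1\bigr)\ +\ 2-2\delta+2\tau\,.
\]
Subtract this from~\eqref{E:ram} and divide by $2$.
\QED

The bounds follow as in~\cite[Corollaries~3.2 and~3.3]{KS}.

\begin{cor}\label{C:bounds}
 Let $\varphi$ have $\eta$ real nodes and $c$ conjugate pairs of complex
 nodes. Then
\[
  \delta\ \geq\ d-2-\sum_s(\alpha_1-1)\,,\qquad
  \delta+\eta+2c\ \leq\ \binom{d-1}{2}-\frac12\sum_s(\alpha_1-1)(\alpha_2-1)\,.
\]
 If $\varphi$ is ramified only in flexes and $\kappa$ cusps, then
\[
  d-2-\kappa\ \leq\ \delta\ \leq\ \binom{2d-4-\kappa}{2}
  \qquad\text{and}\qquad
  \eta+2c\ \leq\ \binom{d-2}{2}\,.
\]
\end{cor}

\noindent{\bf Proof. }
The first inequality says that $\tau\geq 0$. The second follows
from~\eqref{E:genus}, as the Milnor number $2e(s)$ of a branch is at least its
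Newton number $(\alpha_1-1)(\alpha_2-1)$~\cite{Ko}.
For flexes and cusps these two inequalities become $\delta\geq d-2-\kappa$ and
$\delta+\eta+2c\leq\binom{d-1}{2}-\kappa$, which bound $\eta+2c$ as claimed.
In this case the dual curve has degree $m=2d-2-\kappa$ and $3(d-2)-2\kappa$
cusps, so its genus formula gives $\tau\leq\binom{m-1}{2}-3(d-2)+2\kappa$.
By Theorem~\ref{T:bounds}, $\delta\leq\binom{m-2}{2}$.
\QED

\section{Two explicit constructions}

\begin{thm}[{\cite[Theorem~4.1]{KS}}]\label{T:main}
 Let $d\geq 3$.
 \begin{enumerate}
  \item For each $\kappa=0,1,\dotsc,d-2$, some maximally inflected plane curve of
        degree $d$ has exactly $\kappa$ cusps, $3(d-2)-2\kappa$ flexes,
        $\binom{d-2}{2}$ real nodes, and $d-2-\kappa$ solitary points.
  \item Some maximally inflected plane curve of degree $d$ has exactly $3(d-2)$
        flexes and $\binom{d-1}{2}$ solitary points.
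 \end{enumerate}
 In both cases the solitary points are ordinary double points, and there are no
 singularities besides those listed.
\end{thm}

\subsection{Cycles of a rational function}
The classical map $\{s,t\}\mapsto[1,\frac{s+t}{2},st]$ identifies unordered
pairs of points of $\PP^1$ with points of $\PP^2$.
A real rational function $R$ thus gives a plane curve $t\mapsto\{t,R(t)\}$.
Its double pairs are the {\it $2$-cycles} of $R$, that is, the pairs $s\neq t$
with $R(s)=t$ and $R(t)=s$. Distinct $2$-cycles are disjoint.

For example, the function $\rho(\zeta)=\zeta^2/(\zeta+2)$ satisfies
\begin{equation}\label{E:model}
   \rho(-1+i)\ =\ -1-i\qquad\text{and}\qquad\rho'(-1+i)\ =\ 1+2i\,.
\end{equation}
It gives a cubic with a solitary point, which will be our local model.\medskip

\noindent{\bf Proof of Theorem~\ref{T:main}(1). }
Put $n=d-2$. Let $r_j=1$ for $1\leq j\leq\kappa$ and $r_j=2$ for
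$\kappa<j\leq n$. For a sufficiently large $\lambda>0$, set
\begin{gather*}
  q\ =\ \prod_{j=1}^n(t-j)\,,\qquad p\ =\ \prod_{j=1}^n(t-j)^{r_j}\,,\qquad
  P\ =\ e^{\lambda t}p\,,\\
  u\ =\ \frac{P'}{P}\ =\ \lambda+\sum_{j=1}^n\frac{r_j}{t-j}\,,\qquad
  R\ =\ t-\frac{2}{u}\,.
\end{gather*}
With $\gamma=(1,t,t^2)$ and $\Phi=P'\gamma-P\gamma'$, our curve is
\begin{equation}\label{E:curve}
  \varphi\ =\ \frac{q}{P}\,\Phi\ =\ qu\,\gamma-q\,\gamma'
          \ =\ qu\cdot\Bigl(1,\ \frac{t+R}{2},\ tR\Bigr)\,.
\end{equation}
The polynomial $qu$ has degree $n$ and is prime to $q$, so the coordinates of
$\varphi$ are polynomials with no common root, of largest degree $n+2=d$.
They are independent because their Wronskian, computed next, is not
zero.\smallskip

{\it Ramification.}
We have $\Phi'=P''\gamma-P\gamma''$ and
$\Phi''=P'''\gamma+P''\gamma'-P'\gamma''$.
As $\det(\gamma,\gamma',\gamma'')=2$,
\[
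  \det(\Phi,\Phi',\Phi'')\ =\
  2\det\begin{pmatrix}P'&-P&0\\ P''&0&-P\\ P'''&P''&-P'\end{pmatrix}
  \ =\ 2P^2P'''\,.
\]
Multiplying by $(q/P)^3$ and writing $D=d/dt$, we obtain
\begin{equation}\label{E:wronskian}
  W\ =\ 2\,h\prod_{j=1}^n(t-j)^{3-r_j}\,,\qquad\text{where}\quad
  h\ =\ e^{-\lambda t}P'''\ =\ (D+\lambda)^3p\,.
\end{equation}

Recall the Hermite--Poulain argument. Let $f$ be a polynomial with only real
roots. By Rolle's theorem for $e^{\lambda t}f$, which tends to $0$ at $-\infty$,
the polynomial $(D+\lambda)f$ has a root to the left of all roots of $f$ and one
in each gap between them. It also keeps the roots of $f$, with multiplicities
lowered by one. This accounts for $\deg f$ roots, so there are no more and the
new ones are simple.
Applying this three times shows that $h$ has $\deg p=2n-\kappa$ simple real
roots.

Since $r_j\leq 2$, the value $h(j)=3\lambda^2p'(j)+3\lambda p''(j)+p'''(j)$ is
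a nonzero polynomial in $\lambda$, so $h(j)\neq0$ for large $\lambda$.
Thus $W$ has double roots at $1,\dotsc,\kappa$ and $3n-2\kappa$ simple real
roots. By~\eqref{E:ram} there is no other ramification.
For $j\leq\kappa$, the function $q/P$ is regular and nonzero at $j$, and both
$\Phi(j)$ and $\Phi'(j)$ are multiples of $\gamma(j)$, so $\alpha_1(j)>1$.
Hence $\varphi$ is maximally inflected, with $\kappa$ cusps and $3n-2\kappa$
flexes.\smallskip

{\it Real $2$-cycles.}
For large $\lambda$ we have $u(j-\frac12)\geq4$ for $j=1,\dotsc,n$.
On $[j-\frac12,j)$ the function $u$ decreases to $-\infty$, so it has a single
zero $a_j$ there. The $2n$ intervals $A_j=[j-\frac12,a_j)$ and $B_j=(a_j,j]$ are
disjoint, and $R$ is continuous on each.
Now $R(j-\frac12)\geq j-1$ and $R(j)=j$, while $R$ tends to $-\infty$ on the
left of $a_j$ and to $+\infty$ on its right. Therefore
\[
   R(A_j)\ \supset\ (-\infty,j-1]\qquad\text{and}\qquad
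   R(B_j)\ \supset\ [j,\infty)\,.
\]
Given $j<k$, we may thus choose a compact interval $K\subset A_k$ with
$R(K)=[a_j,j]$, and then a compact interval $J\subset B_j$ with $R(J)=K$.
The continuous function $R\circ R$ maps $J$ onto an interval containing $J$, so
it fixes a point of $J$. This gives a $2$-cycle with one point in $B_j$ and the
other in $A_k$. We get $\binom{n}{2}$ distinct real $2$-cycles in this
way.\smallskip

{\it Conjugate $2$-cycles.}
Fix $j>\kappa$ and put $t=j+\zeta/\lambda$, so that
$u/\lambda=1+2/\zeta+O(1/\lambda)$.
The equation $R(t)=\overline{t}$ becomes
\[
   \zeta-\frac{2\lambda}{u}-\overline{\zeta}\ =\ 0\,.
\]
The left side is smooth in $(\zeta,1/\lambda)$ near $(-1+i,0)$, and at
$1/\lambda=0$ it equals $\rho(\zeta)-\overline{\zeta}$.
By~\eqref{E:model} this vanishes at $-1+i$, with real Jacobian
$|\rho'|^2-1=4$. The implicit function theorem gives, for large $\lambda$, a
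non-real solution $t$ near $j$. As $R$ is real, $\{t,\overline{t}\}$ is a
$2$-cycle. We get $n-\kappa$ distinct solitary points in this way.\smallskip

Altogether we have $\binom{n}{2}+n-\kappa=\binom{d-1}{2}-\kappa$ disjoint double
pairs, and Lemma~\ref{L:count} completes the proof.
\QED

\begin{rem}
Any $\lambda\geq 8n$ will do. Indeed, then
$u(j-\frac12)\geq\lambda-4n\geq4$.
Write $P=(t-j)^{r_j}Q$ and $v=Q'/Q$, so that $v(j)\geq 6n$ and
$|v'(j)|\leq 2n$. At $j$, the derivative $P'''$ equals $3Q(v^2+v')$ if $r_j=1$
and $6Qv$ if $r_j=2$, so $h(j)\neq0$.
The curve is birational as in Lemma~\ref{L:count}, and
Corollary~\ref{C:bounds} supplies the $n-\kappa$ solitary points in place of
the implicit function theorem.
\end{rem}

\begin{rem}
As $\lambda\to\infty$, the graph of $R$ tends to the union of the diagonal and
the lines $t=j$. Their images in $\PP^2$ are the conic $\gamma$ and $n$ of its
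tangents, the configuration deformed in~\cite[Section~4.1]{KS}.

For large $\lambda$ our nodes also avoid the ramification points, as required
in~\cite[Remark~3.4]{KS}. To see this, note that
$\lambda^{r_j-3}h(j+\zeta/\lambda)$ tends to a nonzero multiple of $\zeta+3$ if
$r_j=1$, and of $\zeta^2+6\zeta+6$ if $r_j=2$. This locates all roots of $h$.
Neither limit vanishes at the pole of $\lim\lambda/u=\zeta/(\zeta+r_j)$, so
$R(t)-t=O(1/\lambda)$ at every ramification point. On our real $2$-cycles,
however, $|R(t)-t|\geq\frac12$.
\end{rem}

\subsection{Three clusters of roots}
For the other extreme, the solitary points will correspond to triangles whose
angles are multiples of $\pi/d$.\medskip

\noindent{\bf Proof of Theorem~\ref{T:main}(2). }
For $a\in\{-1,0,1\}$ and small $\epsilon>0$, set
\[
   f_a\ =\ \prod_{k=1}^d(t-a-k\epsilon)\,,\qquad
   \varphi\ =\ (f_{-1},\,f_0,\,f_1)\,.
\]
At $\epsilon=0$ these are the powers $(t-a)^d$, which are independent and have
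no common root. So $\varphi$ is a curve of degree $d$.\smallskip

{\it Ramification.}
Let $\{a,b,b'\}=\{-1,0,1\}$, and use the affine coordinates $X=f_b/f_{b'}$ and
$Y=f_a/f_{b'}$. At $\epsilon=0$, neither $f_{b'}$ nor the derivative of
$X=\bigl(\frac{t-b}{t-b'}\bigr)^d$ vanishes on $[a-\frac13,a+\frac13]$.
The same then holds for small $\epsilon$, so on this interval $Y$ is a smooth
function of $X$. It has $d$ distinct zeros, the roots of $f_a$.
By Rolle's theorem $d^2Y/dX^2$ has at least $d-2$ distinct zeros, and these are
ramification points. The three choices of $a$ give $3(d-2)$ distinct real
ramification points. By~\eqref{E:ram}, they are flexes and there are no
others.\smallskip

{\it Solitary points.}
Let $w=1/t$ range over the upper half-plane, and put $x=f_{-1}/f_0$ and
$y=f_1/f_0$. At $\epsilon=0$ we have $x=(1+w)^d$ and $y=(1-w)^d$, so that
\[
   (\arg x,\ \arg y)\ =\ (d\,\theta_1,\ -d\,\theta_2)\,,
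\]
where $\theta_1$ and $\theta_2$ are the angles at $-1$ and $1$ of the triangle
with vertices $-1,1,w$. The map $w\mapsto(\theta_1,\theta_2)$ is a
diffeomorphism onto the region $\theta_1,\theta_2>0$, $\theta_1+\theta_2<\pi$.
Hence the system $\arg x\equiv\arg y\equiv0\pmod\pi$ has the $\binom{d-1}{2}$
solutions
\[
   (\theta_1,\theta_2)\ =\ \Bigl(\frac{j\pi}{d},\frac{k\pi}{d}\Bigr)\,,\qquad
   j,k\geq1\,,\quad j+k\leq d-1\,,
\]
and its Jacobian is nonzero at each. By the implicit function theorem they
persist for small $\epsilon$. At each solution $\varphi(t)$ is a real point, so
$\{t,\overline{t}\}$ is a double pair. These pairs are disjoint, and
Lemma~\ref{L:count} completes the proof.
\QED

\section{Examples of degrees three and four}

Formula~\eqref{E:curve} makes sense wherever the roots of $p$ are placed, and
in these examples we center them at the origin.

\subsection{Cubics}
The functions $P=te^t$ and $P=t^2e^t$ give the cubics
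\[
   (t+1,\ t^2,\ t^3-t^2)\qquad\text{and}\qquad(t+2,\ t^2+t,\ t^3)\,,
\]
with Wronskians $2t^2(t+3)$ and $2t(t^2+6t+6)$.
The first has a cusp and a flex. The second has three real flexes, and it sends
both points $-1\pm i$ to $[1,-1,2]$.

\subsection{Quartics}
For $P=e^{\lambda t}(t^2-1)$ with $\lambda>0$, we find
\[
   W\ =\ 2\lambda\,(t^2-1)^2\bigl(\lambda^2(t^2-1)+6\lambda t+6\bigr)\,.
\]
When $\lambda\neq1$, this quartic has two real cusps and two real flexes.
If $\sigma^2=\lambda^2-1$, then $u=\lambda/\sigma$ at $t=(\sigma-1)/\lambda$, so
$R$ interchanges the two points $(-1\pm\sigma)/\lambda$.
The one double point is therefore a real node for $\lambda>1$ and a solitary
point for $\lambda<1$. Thus the family realizes both possibilities for quartics
with two cusps listed in~\cite[Section~5]{KS}. It also shows that some lower
bound on $\lambda$ is needed in the first construction.

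\end{document}
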